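\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ord}{\mathrm{ord}}
\newcommand{\EES}{\mathrm{EES}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\smin}{s_{\min}}

\title{Explicit and Effectively Symmetric Runge--Kutta Methods\\ with the Fewest Stages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An explicit Runge--Kutta scheme has antisymmetric order $m$ if a backward step undoes a forward step up to an error $O(h^{m+1})$. Such schemes are known to exist for every odd $m$, and we study how many stages they need. At classical order two we give a complete answer. The minimal number of stages is $(m+1)/2$, it is attained by closed-form low-storage schemes on Chebyshev nodes, and we classify all schemes that attain it. In particular, five stages give antisymmetric order nine. For every $s\ge3$, one of the $s$-stage schemes also has pseudo-symplectic order $2s-1$, the largest possible. We then show that this efficiency is confined to order two: every scheme of higher order needs more than $3m/5$ stages. At order four, $m+4$ stages suffice.
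\end{abstract}

\section{Introduction}

Let $\Psi_h$ be a one-step method with step size $h$ for the ordinary differential equation $y'=f(y)$, where $f$ is a smooth vector field. The method is symmetric if $\Psi_{-h}\circ\Psi_h=\Id$. Symmetry improves the long-time integration of reversible systems, and it allows a trajectory to be recomputed from its endpoint instead of being stored. No consistent explicit Runge--Kutta (RK) scheme is symmetric. Shmelev, Ebrahimi-Fard, Tapia and Salvi \cite{SETS} therefore introduced the class $\EES(n,m)$ of Explicit and Effectively Symmetric schemes. These are the explicit RK schemes of order $n$ and antisymmetric order $m$, the latter being the largest $m$ for which
\begin{equation}\label{eq:rev}
\Psi_{-h}\circ\Psi_h=\Id+O(h^{m+1}).
\end{equation}
They proved that $\EES(n,m)$ is non-empty for all even $n$ and odd $m>n$, by an argument which gives no bound on the number of stages. With the help of computer algebra they found the 3-stage schemes in $\EES(2,5)$ and the 4-stage schemes in $\EES(2,7)$, and they proposed antisymmetric order nine as a next step. These two families have since been put in the $2N$-storage form of Williamson \cite{Wil} and applied to neural SDEs \cite{STS} and diffusion models \cite{BSS}.

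Property \eqref{eq:rev} is also known as pseudo-symmetry, and has been studied alongside the pseudo-symplecticity of Aubry and Chartier \cite{AC}. McLachlan \cite{McL} showed that leapfrog compositions on a duplicated phase space, followed by averaging, give a 3-stage scheme with $(n,m)=(2,5)$ and a 7-stage scheme with $(n,m)=(4,9)$. Related constructions are given by Stepanov \cite{Ste} and by Blanes and Escorihuela-Tom\`as \cite{BE}. For linear problems, Liu and Brio \cite{LB} observed that $s$ stages allow energy conservation to order at most $2s-1$, and listed stability polynomials attaining this for $s\le5$. For nonlinear problems and arbitrary $m$, the best construction known to us is to truncate the fixed-point iteration for a Gauss method. It costs about $nm/2$ stages, hence about $m$ stages at order two.

Let $\smin(n,m)$ be the least number of stages of an explicit RK scheme of order at least $n$ and antisymmetric order at least $m$. Our first result (Theorem \ref{thm:two}) is that
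\[
\smin(2,m)=\frac{m+1}{2}\qquad\text{for every odd } m\ge3 .
\]
Thus the bound from linear problems is attained for all nonlinear problems, although the number of order conditions grows exponentially in $m$ and the number of coefficients only quadratically. Theorem \ref{thm:class} lists all the optimal schemes with $s\ge3$ stages. They form $\varphi(2s)/2$ one-parameter families, where $\varphi$ is Euler's totient, and the families of \cite{SETS} are the cases $s=3,4$.

It is then natural to expect that $\smin(n,m)=m/2+o(m)$ for every fixed $n$. We show that this is false for every $n\ge3$. Theorems \ref{thm:four} and \ref{thm:barrier} give, for odd $m\ge5$,
\[
\smin(n,m)\ge\frac{3m+1}{5}\quad(n\ge3),\qquad\qquad \smin(4,m)\le m+4 .
\]
The upper bound halves the asymptotic cost of the Gauss iteration. We do not close the gap between these two bounds.

The constructions use a three-term recurrence whose internal weights are polynomials in the node, for every tree up to the relevant order. The nodes are periodic, so the recurrence returns to its starting value, and no order condition has to be solved individually. The difference operator involved is of the type introduced by Askey and Wilson \cite{AW}. Operators which lower two Newton bases at once have been classified by Terwilliger \cite{Ter}, and the rigidity behind Theorem \ref{thm:class} is of the same kind, although our proof does not use his results.

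The paper has six sections. Section \ref{sec:prelim} fixes notation and describes the scheme $\Psi_{-h}\circ\Psi_h$. Section \ref{sec:rec} introduces the recurrence. Section \ref{sec:two} constructs and classifies the optimal second-order schemes. Section \ref{sec:higher} treats higher orders, and Section \ref{sec:concl} records what remains open.

\section{Runge--Kutta Methods and Antisymmetric Order}\label{sec:prelim}

All schemes are consistent and have real coefficients. The stages of an $s$-stage scheme $(A,b)$ are numbered $0,\dots,s-1$. We write $\one=(1,\dots,1)^T$, $c=A\one$ and $C=\mathrm{diag}(c)$, and multiply vectors componentwise. For a rooted tree $\tau$ with $|\tau|$ vertices, the derivative weights and the elementary weight are
\[
\Phi(\bullet)=\one,\qquad \Phi([\tau_1,\dots,\tau_j])=\prod_{i=1}^jA\Phi(\tau_i),\qquad \psi(\tau)=b^T\Phi(\tau).
\]
The stability polynomial of an explicit scheme is $R(z)=\sum_{j=0}^sR_jz^j$, where $R_0=1$ and $R_j=b^TA^{j-1}\one$.

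Put $\bar\psi(\tau)=(-1)^{|\tau|}\psi(\tau)$. In the Butcher group, $\psi$ factors uniquely as $\psi^+\psi^-$ with $\overline{\psi^+}=\psi^+$ and $\overline{\psi^-}=(\psi^-)^{-1}$ \cite[Theorem 1.5]{ABS}. The factor $\psi^-$ is a symmetric method.

\begin{definition}[\cite{SETS}]
The antisymmetric order $\ord^+(\Psi)$ is the supremum of those $m$ for which $\psi^+(\tau)=0$ whenever $1\le|\tau|\le m$.
\end{definition}

The character of $\Psi_{-h}\circ\Psi_h$ is $\psi\bar\psi=\psi^+\psi^-\psi^+(\psi^-)^{-1}$. Its first non-trivial homogeneous component is twice that of $\psi^+$, and so has even degree. Hence, as in \cite[Section 8]{SETS}, $\ord^+(\Psi)\ge m$ is equivalent to \eqref{eq:rev}, and a finite antisymmetric order is odd. Symmetric methods have even order \cite[Theorem II.8.10]{HNW}, and $\psi$ agrees with $\psi^-$ up to order $\ord^+(\Psi)$. Therefore
\begin{equation}\label{eq:even}
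n\text{ odd},\quad \ord(\Psi)\ge n,\quad \ord^+(\Psi)>n\quad\Longrightarrow\quad\ord(\Psi)\ge n+1 .
\end{equation}
The following bound is the linear one mentioned in the introduction; compare \cite{LB}.

\begin{proposition}\label{prop:linear}
An explicit $s$-stage scheme has $\ord^+(\Psi)\le2s-1$. If equality holds, then $R_s\neq0$ and $R(z)R(-z)=1+(-1)^sR_s^2z^{2s}$.
\end{proposition}

\begin{proof}
The polynomial $R(z)R(-z)-1$ is non-zero and has degree at most $2s$. Under \eqref{eq:rev} it is divisible by $z^{m+1}$.
\end{proof}

\subsection{The Doubled Scheme}

By a \emph{system} we mean a tuple $(A,C,e,b)$ in which $A$ is a strictly lower triangular matrix, $C$ is a diagonal matrix, and $e,b$ are vectors. An explicit scheme gives a system with $e=\one$. The \emph{double} of a system is
\[
\hat A=\begin{pmatrix}A&0\\ eb^T&-A\end{pmatrix},\qquad
X=\begin{pmatrix}C-\frac12I&0\\0&\frac12I-C\end{pmatrix},\qquad
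\hat e=\begin{pmatrix}e\\e\end{pmatrix},\qquad
\hat b=\begin{pmatrix}b\\-b\end{pmatrix}.
\]
Let $V_k$ be the span of the vectors $W\hat e$, where $W$ is a product of at most $k$ factors $\hat A$ or $X$, and let $V_{-1}=0$. We also put
\[
\sigma(v,v')=(v',v),\qquad \beta(v,v')=b^Tv .
\]
The \emph{pivot} of a non-zero vector is the index of its first non-zero entry. If $u$ has pivot $i$, then each of $\hat Au$ and $(X-X_{ii})u$ is zero or has a larger pivot.

For an RK scheme, $(\hat A,\hat b)$ is the tableau of $\Psi_{-h}\circ\Psi_h$, and $X+\frac12I$ is its diagonal matrix of nodes. If $W$ is a product of $k$ factors $\hat A$ or $X+\frac12I$, then $\hat b^TW\hat e$ is the elementary weight of a tree with $k+1$ vertices. So $\ord^+(\Psi)\ge m$ implies
\begin{equation}\label{eq:H}
\hat b^Tu=0\qquad\text{for all }u\in V_{m-1}.
\end{equation}

\begin{lemma}\label{lem:sigma}
If a system satisfies \eqref{eq:H}, then
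\begin{equation}\label{eq:sigma}
\sigma X\sigma=-X,\qquad \sigma\hat A\sigma u=-\hat Au+\beta(u)\hat e\quad(u\in V_{m-1}).
\end{equation}
For $k\le m$, the map $\sigma$ preserves $V_k$ and acts on $V_k/V_{k-1}$ as $(-1)^k$.
\end{lemma}

\begin{proof}
The first identity is clear. We have $(\hat A+\sigma\hat A\sigma)(v,v')=((b^Tv')e,(b^Tv)e)$, and $b^Tv'=b^Tv$ on $V_{m-1}$. This gives the second. The last statement follows by induction from $\sigma\hat e=\hat e$.
\end{proof}

\section{A Three-Term Recurrence on Chebyshev Nodes}\label{sec:rec}

Fix integers $N\ge3$ and $0<r<N$, an integer $\ell$ coprime to $N$, and a real number $\alpha$ with
\begin{equation}\label{eq:generic}
2\alpha\notin\tfrac{2\pi}{N}\mathbb Z .
\end{equation}
For $k\in\mathbb Z$, put
\[
\vartheta=\frac{2\pi\ell}{N},\qquad \phi_k=\alpha+k\vartheta,\qquad x_k=\cos\phi_k,\qquad \mu=\frac{\phi_0+\phi_r}2,\qquad \eta=\frac{\phi_r-\phi_0}2,
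\]
and
\begin{equation}\label{eq:lambda}
\lambda_k=\frac{\sin\frac{\phi_k+\phi_0}2\,\sin\frac{\phi_k+\phi_r}2}{\sin\mu\,\sin\phi_k}
=\frac12+\frac{\cos\eta-x_k\cos\mu}{2\sin\mu\,\sin\phi_k}.
\end{equation}
By \eqref{eq:generic}, no sum $\phi_j+\phi_k$ lies in $2\pi\mathbb Z$. Hence $x_0,\dots,x_{N-1}$ are distinct and every $\lambda_k$ is finite and non-zero. Moreover,
\[
x_N=x_0,\qquad \lambda_0=\lambda_r=1 .
\]
Given a parameter $t$ and a starting value $Y_0=y$, consider the explicit recurrence
\begin{equation}\label{eq:rec}
\begin{aligned}
\lambda_k\Delta_k+(1-\lambda_k)\Delta_{k-1}&=t\,f(Y_k),\\
Y_{k+1}&=Y_k+(x_{k+1}-x_k)\Delta_k,
\end{aligned}
\qquad k=0,\dots,N-1 .
\end{equation}
Since $\lambda_0=1$, no value $\Delta_{-1}$ is needed. Since $\lambda_r=1$, the recurrence restarts at $k=r$: the later values depend on the earlier ones only through $Y_r$. So $y\mapsto Y_N$ is the composition of an $r$-stage and an $(N-r)$-stage explicit RK map.

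Let $\mathcal P_j$ denote the real polynomials of degree at most $j$. Square brackets denote divided differences.

\begin{lemma}\label{lem:D}
There is a linear operator $D$ on polynomials such that $D\mathcal P_{j+1}\subset\mathcal P_j$ for all $j\ge0$, and
\[
(DP)(x_k)=\lambda_kP[x_k,x_{k+1}]+(1-\lambda_k)P[x_{k-1},x_k]\qquad\text{for all }k.
\]
\end{lemma}

\begin{proof}
Let $x_\pm$ satisfy $x_++x_-=2x\cos\vartheta$ and $x_+x_-=x^2-\sin^2\vartheta$, and define
\begin{equation}\label{eq:D}
DP=\frac{P[x,x_+]+P[x,x_-]}2+\frac{\sin\vartheta}{\sin\mu}\,(x\cos\mu-\cos\eta)\,P[x_-,x,x_+].
\end{equation}
For $P\in\mathcal P_{j+1}$, this is a polynomial of total degree at most $j$ in $(x,x_+,x_-)$, and it is symmetric in $x_+$ and $x_-$. It is therefore a polynomial of degree at most $j$ in $x$.

At $x=x_k$ we have $\{x_+,x_-\}=\{x_{k+1},x_{k-1}\}$ and $x_{k+1}-x_{k-1}=-2\sin\vartheta\sin\phi_k$. By \eqref{eq:lambda}, the second term of \eqref{eq:D} then equals $(\lambda_k-\frac12)(P[x_k,x_{k+1}]-P[x_{k-1},x_k])$.
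\end{proof}

\begin{theorem}\label{thm:return}
The recurrence \eqref{eq:rec} satisfies $Y_N=y+O(t^N)$. That is, all its elementary weights vanish on trees with $1\le|\tau|\le N-1$.
\end{theorem}

\begin{proof}
Write $Y_k=y+t\sum_{j<k}G_{kj}f(Y_j)$ for $0\le k\le N$. The first $N$ rows of $G$ form the RK matrix of the recurrence, and the last row contains its weights. By Lemma \ref{lem:D}, the values $Y_k=P(x_k)$ and $\Delta_k=P[x_k,x_{k+1}]$ solve \eqref{eq:rec} when $tf(Y_k)$ is replaced by $(DP)(x_k)$. Hence
\begin{equation}\label{eq:G}
\sum_{j<k}G_{kj}\,(DP)(x_j)=P(x_k)-P(x_0),\qquad 0\le k\le N .
\end{equation}
If $P\in\mathcal P_{N-1}$ satisfies $DP=0$ and $P(x_0)=0$, then $P$ vanishes at $N$ distinct points, so $P=0$. Counting dimensions, $D$ maps $\{P\in\mathcal P_{j+1}:P(x_0)=0\}$ onto $\mathcal P_j$ for every $j\le N-2$.

We claim that for $|\tau|\le N-1$ there is $P_\tau\in\mathcal P_{|\tau|}$ with
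\[
(G\Phi(\tau))_k=P_\tau(x_k),\qquad 0\le k\le N .
\]
Let $\tau=[\tau_1,\dots,\tau_i]$, where $i=0$ is allowed. By induction, $\Phi(\tau)_k=q(x_k)$ with $q=P_{\tau_1}\cdots P_{\tau_i}\in\mathcal P_{|\tau|-1}$. Choose $P_\tau\in\mathcal P_{|\tau|}$ with $DP_\tau=q$ and $P_\tau(x_0)=0$. The claim then follows from \eqref{eq:G}. Finally, the elementary weight of $\tau$ is $P_\tau(x_N)=P_\tau(x_0)=0$.
\end{proof}

\section{Optimal Schemes of Order Two}\label{sec:two}

Throughout this section,
\[
\vartheta=\frac{\ell\pi}{s},\qquad \theta=\frac\vartheta2,\qquad c_k=\frac12\Bigl(1-\frac{\cos(\alpha+k\vartheta)}{\cos\alpha}\Bigr).
\]

\subsection{Existence}

\begin{theorem}\label{thm:two}
Let $s\ge2$, $\gcd(\ell,2s)=1$ and $2\alpha\notin\frac\pi s\mathbb Z$. Define $\Psi_h(y)=Y_s$, where $Y_0=y$ and, for $k=0,\dots,s-1$,
\begin{equation}\label{eq:scheme}
\begin{aligned}
\Delta_k&=\frac{-\sin(k\vartheta)\,\Delta_{k-1}+2\cos\alpha\,\sin(\alpha+k\vartheta)\,hf(Y_k)}{\sin(2\alpha+k\vartheta)},\\
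Y_{k+1}&=Y_k+(c_{k+1}-c_k)\Delta_k .
\end{aligned}
\end{equation}
Then $\Psi$ is an $s$-stage scheme in $\EES(2,2s-1)$. Consequently, $\smin(2,m)=(m+1)/2$ for every odd $m\ge3$.
\end{theorem}

\begin{proof}
Take $N=2s$ and $r=s$ in Section \ref{sec:rec}. Since $\ell$ is odd, $\phi_{k+s}\equiv\phi_k+\pi\pmod{2\pi}$. Therefore
\[
x_{k+s}=-x_k,\qquad \lambda_{k+s}=\lambda_k=\frac{\sin(2\alpha+k\vartheta)}{2\cos\alpha\,\sin(\alpha+k\vartheta)} .
\]
Put $t=h/(x_s-x_0)$ and rescale each $\Delta_k$ by the factor $x_s-x_0$. The first $s$ steps of \eqref{eq:rec} become \eqref{eq:scheme}. Taking $P=x$ in \eqref{eq:G} shows that the nodes are the $c_k$ and that the weights sum to $c_s=1$.

The last $s$ steps of \eqref{eq:rec} start afresh from $Y_s$. They have the same $\lambda_k$ and the opposite increments $x_{k+1}-x_k$, so they perform $\Psi_{-h}$. Theorem \ref{thm:return} now gives $\Psi_{-h}\circ\Psi_h=\Id+O(h^{2s})$. By Proposition \ref{prop:linear}, $\ord^+(\Psi)=2s-1$, and no scheme with fewer stages achieves this. By \eqref{eq:even}, $\ord(\Psi)\ge2$.

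It remains to exclude a higher order. This is clear for $s=2$. For $s\ge3$, order three would imply order four by \eqref{eq:even}. The proof of Theorem \ref{thm:return} shows that $Ac$ is a quadratic polynomial in the nodes. It vanishes at $c_0=0$ and at $c_1\ne0$, so $Ac=\gamma\,c(c-c_1\one)$ for some $\gamma$. Order four would give $\frac16=\gamma(\frac13-\frac{c_1}2)$ and $\frac18=\gamma(\frac14-\frac{c_1}3)$, which force $c_1=0$.
\end{proof}

The scheme \eqref{eq:scheme} stores only $Y$ and $\Delta$. It is thus in Williamson form for every $s$, which extends the observation made for $s=3,4$ in \cite{STS}.

\subsection{Classification}

\begin{theorem}\label{thm:class}
Let $s\ge3$. The explicit $s$-stage schemes of antisymmetric order $2s-1$ are in bijection with the pairs $(\ell,\alpha)$ such that $0<\ell<s$, $\gcd(\ell,2s)=1$, $\alpha\in\mathbb R/\pi\mathbb Z$ and
\begin{equation}\label{eq:adm}
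2\alpha\not\equiv j\vartheta\pmod{2\pi}\qquad\text{for }2\le j\le2s-1 .
\end{equation}
They are the schemes \eqref{eq:scheme} and their limits as $\alpha\to0$ and $\alpha\to\theta$. Each has order two, and its stability polynomial is determined by
\begin{equation}\label{eq:R}
R_j\sin(j\theta)=R_{j-1}\sin\theta\,\cos((j-1)\theta),\qquad 1\le j\le s .
\end{equation}
\end{theorem}

\begin{proof}
Let $(A,b)$ have $s$ stages and antisymmetric order $2s-1$. Let $\xi_0,\dots,\xi_{2s-1}$ be the diagonal entries of $X$. We extend them to all integer indices by $\xi_{k+s}=-\xi_k$, and note that $\xi_0=-\frac12$.

\emph{Step 1: a relation between the nodes.} Put $\omega_k=\hat A^k\hat e$. The number $\hat b^T\omega_{2s-1}$ is the coefficient of $z^{2s}$ in $R(z)R(-z)$, and so is non-zero. Hence $\omega_k$ has pivot $k$ for $0\le k\le2s-1$. If $V_k=V_{k-1}$ for some $k\le2s-1$, then $V_{k-1}$ is $\hat A$-invariant and contains $\omega_{2s-1}$, contradicting \eqref{eq:H}. Counting dimensions gives $V_k=\mathrm{span}(\omega_0,\dots,\omega_k)$. Comparing pivots, there are numbers $p_k$ with
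\begin{equation}\label{eq:bidiag}
X\omega_k=\xi_k\omega_k+p_k\omega_{k+1},\qquad 0\le k\le2s-2 .
\end{equation}
Since $\beta(\omega_k)=R_{k+1}$, induction using \eqref{eq:sigma} gives
\[
\sigma\omega_k=\sum_{j=0}^k(-1)^{k-j}R_j\,\omega_{k-j},\qquad 0\le k\le 2s-1,
\]
where $R_j=0$ for $j>s$. Apply $\sigma$ to \eqref{eq:bidiag} and compare coefficients of $\omega_{k+1-j}$. With $p_{-1}=0$, we obtain
\[
R_j(p_{k-j}-p_k)=R_{j-1}(\xi_{k+1-j}+\xi_k),\qquad 1\le j\le k+1 .
\]
The case $j=1$ gives $p_k=-2(\xi_0+\dots+\xi_k)$. Therefore
\begin{equation}\label{eq:master}
2R_j\,(\xi_{k+1-j}+\dots+\xi_k)=R_{j-1}\,(\xi_{k+1-j}+\xi_k),\qquad 0\le j-1\le k\le2s-2 .
\end{equation}

\emph{Step 2: the nodes are cosines.} By \eqref{eq:even}, $R_2=\frac12$. So \eqref{eq:master} with $j=3$ reads
\[
(1-4R_3)(\xi_{i-1}+\xi_{i+1})=4R_3\,\xi_i,\qquad 1\le i\le2s-3 .
\]
This range contains $1,\dots,s$, so the relation holds for all $i$. Since $\xi_0\ne0$, we have $R_3\neq\frac14$. Thus $(\xi_i)$ is an eigenvector of the sum of the two unit shifts, acting on sequences with $\xi_{i+s}=-\xi_i$. By Fourier expansion,
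\[
\xi_k=-\frac{\cos(\alpha+k\vartheta)}{2\cos\alpha}=c_k-\frac12
\]
for some odd $\ell$ with $0<\ell\le s$ and some $\alpha$ with $\cos\alpha\ne0$. If $\ell=s$, then $\alpha$ is arbitrary and we take $\alpha=\pi/4$.

Summing the cosines turns \eqref{eq:master} into
\[
\bigl[R_j\sin(j\theta)-R_{j-1}\sin\theta\cos((j-1)\theta)\bigr]\cos\bigl(\alpha+(2k+1-j)\theta\bigr)=0 .
\]
For $j\le s$, both $k=j-1$ and $k=j$ are allowed, and the last factor cannot vanish for both. This proves \eqref{eq:R}.

\emph{Step 3: $\ell$ is coprime to $2s$.} Let $s'=s/\gcd(\ell,s)$. As $\ell$ is odd, $s=2s'i_0+s'$ for some $i_0\ge0$. The relation \eqref{eq:R} is unchanged under $j\mapsto j+2s'$. It determines $R_j$ from $R_{j-1}$ unless $2s'$ divides $j$, and its right-hand side vanishes when $j\equiv s'+1\pmod{2s'}$. Hence
\[
R(z)=(R_0+R_1z+\dots+R_{s'}z^{s'})\,\rho(z^{2s'}),\qquad \rho(u)=\sum_{i=0}^{i_0}R_{2s'i}\,u^i .
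\]
Here $\deg\rho=i_0$, because $R_s\ne0$. Now $\rho(z^{2s'})^2$ divides $R(z)R(-z)$, whose zeros are simple by Proposition \ref{prop:linear}. So $i_0=0$. This means that $\gcd(\ell,2s)=1$, and in particular $\ell<s$.

\emph{Step 4: uniqueness.} The $\xi_k$ now take at least $s$ distinct values, so an $X$-invariant subspace containing $\hat e$ has dimension at least $s$. If $p_k=0$, then $V_k$ is such a subspace. Hence $p_0,\dots,p_{s-2}$ are non-zero. By \eqref{eq:bidiag}, the first half of $\omega_k$ is
\[
u_k=\prod_{i<k}\frac{C-c_iI}{p_i}\,\one\quad(0\le k\le s-1),\qquad\text{where}\quad p_i=\frac{\sin((i+1)\theta)\cos(\alpha+i\theta)}{\sin\theta\cos\alpha}.
\]
Since $u_k$ has pivot $k$, the nodes $c_0,\dots,c_{s-1}$ are distinct. The $u_k$ form a basis, and with $u_s=0$ the relations
\begin{equation}\label{eq:newton}
Au_k=u_{k+1},\qquad b^Tu_k=R_{k+1}\qquad(0\le k\le s-1)
\end{equation}
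determine the tableau from $(\ell,\alpha)$.

The nodes $c_0,\dots,c_{s-1}$ are distinct exactly when $2\alpha\not\equiv j\vartheta$ for $3\le j\le2s-1$. The numbers $\cos\alpha,p_0,\dots,p_{s-2}$ are non-zero exactly when $2\alpha\not\equiv j\vartheta$ for $2\le j\le s$. Together these conditions are \eqref{eq:adm}. The nodes determine $\cos\vartheta$ and $\tan\alpha$, so different pairs give different schemes.

\emph{Step 5: existence.} Under \eqref{eq:adm}, the relations \eqref{eq:newton} define a tableau which depends continuously on $\alpha$. Except at $\alpha=0$ and $\alpha=\theta$, it is the scheme \eqref{eq:scheme}, by Theorem \ref{thm:two} and the uniqueness just proved. At these two values the order conditions hold by continuity. The order is exactly two by the last paragraph of the proof of Theorem \ref{thm:two}, since $Ac=u_2$ and $c_1\ne0$.
\end{proof}

\begin{remark}
There is one family for $s=3$ and there are two for $s=4$, in agreement with \cite{SETS}. Comparing nodes, the schemes $\EES(2,5;\frac1{10})$ and $\EES(2,7;\frac1{14}(5-3\sqrt2))$ selected there by numerical optimisation both have $\ell=1$ and $\tan\alpha=\frac13\tan\theta$. For $\ell=1$, relation \eqref{eq:R} identifies $R$ as the Butterworth polynomial \cite{But} of degree $s$ in the variable $z\sin\theta$.
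\end{remark}

\subsection{Leapfrog Schemes and EES(2,9)}

The limit $\alpha=\theta$ is particularly simple. It is a variable-step version of Gragg's smoothed midpoint rule \cite{Gra}, and has the leapfrog-and-average form studied in \cite{McL}.

Recall from \cite{AC} that a scheme has pseudo-symplectic order at least $q$ if $\Phi(\tau_1)^TM\Phi(\tau_2)=0$ whenever $|\tau_1|+|\tau_2|\le q$, where $M_{ij}=b_ia_{ij}+b_ja_{ji}-b_ib_j$.

\begin{proposition}\label{prop:leap}
For $s\ge3$ and $\alpha=\theta$, the scheme of Theorem \ref{thm:class} is
\begin{equation}\label{eq:leap}
Y_{-1}=Y_0=y,\qquad Y_{k+1}=Y_{k-1}+2b_k\,hf(Y_k)\quad(0\le k<s),\qquad \Psi_h(y)=\frac{Y_{s-1}+Y_s}2,
\end{equation}
with $b_k=\sin\theta\,\sin((2k+1)\theta)$. Its pseudo-symplectic order is $2s-1$, which is the maximum for an explicit $s$-stage scheme.
\end{proposition}

\begin{proof}
At $\alpha=\theta$ we have $c_{-1}=c_0$, $c_s=c_{s-1}$, $c_{k+1}-c_{k-1}=2b_k$ and $\lambda_k=(c_{k+1}-c_k)/(2b_k)$. So the steps $k\le s-2$ of \eqref{eq:scheme} become those of \eqref{eq:leap}. As $\alpha\to\theta$, both $c_s-c_{s-1}$ and $\lambda_{s-1}$ tend to zero, and their ratio tends to $\sin^2\theta=b_{s-1}$. The output therefore tends to
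\[
Y_{s-1}+b_{s-1}\bigl(hf(Y_{s-1})-\Delta_{s-2}\bigr)=\tfrac12(Y_{s-1}+Y_{s-2})+b_{s-1}hf(Y_{s-1}),
\]
which is the output of \eqref{eq:leap}.

Here $a_{kj}=2b_j$ if $k-j$ is positive and odd, and $a_{kj}=0$ otherwise. Hence $M=-\delta\delta^T$ with $\delta_k=(-1)^kb_k$. If $|\tau_1|+|\tau_2|\le2s-1$, then one of the two trees, say $\tau$, has at most $s-1$ vertices. By \eqref{eq:newton}, $\Phi(\tau)$ is a polynomial of degree at most $s-2$ in the nodes. So $b_k\Phi(\tau)_k$ is a linear combination of the functions $\sin((2k+1)j\theta)$ with $1\le j\le s-1$. For these $j$,
\[
\sum_{k=0}^{s-1}(-1)^k\sin((2k+1)j\theta)=(-1)^{s-1}\frac{\sin(2sj\theta)}{2\cos(j\theta)}=0 .
\]
Thus $\delta^T\Phi(\tau)=0$, and the pseudo-symplectic order is at least $2s-1$. On the harmonic oscillator a step multiplies area by $R(\mathrm ih)R(-\mathrm ih)$, so maximality follows as in Proposition \ref{prop:linear}.
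\end{proof}

\begin{example}
For $s=5$ and $\ell=1$, we obtain the following scheme in $\EES(2,9)$:
\[
{\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccccc}
0&&&&&\\
\frac{3-\sqrt5}4&\frac{3-\sqrt5}4&&&&\\
\frac12&0&\frac12&&&\\
\frac{1+\sqrt5}4&\frac{3-\sqrt5}4&0&\frac{\sqrt5-1}2&&\\
1&0&\frac12&0&\frac12&\\ \hline
&\frac{3-\sqrt5}8&\frac14&\frac{\sqrt5-1}4&\frac14&\frac{3-\sqrt5}8
\end{array}}
\]
\end{example}

\section{Schemes of Higher Order}\label{sec:higher}

\subsection{Fourth-Order Schemes}

If the recurrence \eqref{eq:rec} restarts at an arbitrary index $r$, its second part inverts its first part to high order. This gives an explicit approximation of the adjoint $\Gamma_h^*=\Gamma_{-h}^{-1}$ of the first part $\Gamma$. Restarting after a third of the period leads to order four.

\begin{theorem}\label{thm:four}
For every odd $r\ge3$, there is an explicit scheme with $3r$ stages, order at least four, and antisymmetric order at least $3r$. Consequently, $\smin(4,m)\le m+4$ for every odd $m\ge5$.
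\end{theorem}

\begin{proof}
Take $N=3r$, $\ell=1$ and $\alpha=-\pi/6$ in Section \ref{sec:rec}. Condition \eqref{eq:generic} holds because $r$ is odd. We have $x_0=\sqrt3/2$, $x_r=0$, $\mu=\pi/6$ and $\eta=\pi/3$. Put $t=-h/x_0$, and define explicit schemes by
\[
\Gamma_h(y)=Y_r,\qquad \Theta_{-h}(Y_r)=Y_N .
\]
Theorem \ref{thm:return} gives $\Theta_h=\Gamma_h^*+O(h^N)$. So the $N$-stage scheme
\[
\Psi_h=\Theta_{h/2}\circ\Gamma_{h/2}
\]
agrees up to order $N-1$ with the symmetric method $\Gamma^*_{h/2}\circ\Gamma_{h/2}$. Hence $\ord^+(\Psi)\ge N-1$. Since $N-1$ is even, in fact $\ord^+(\Psi)\ge N$. It remains to show that the symmetric method has order at least three, and therefore at least four.

Let $(A,b,c)$ be the tableau of $\Gamma$. By \eqref{eq:G}, $\Gamma$ is consistent and $1-c_k=x_k/x_0$. The method $\Gamma_h^*\circ\Gamma_h$, viewed as a step of length $2h$, has matrix, weights and nodes
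\[
\begin{pmatrix}A&0\\ \one b^T&\one b^T-A\end{pmatrix},\qquad \begin{pmatrix}b\\b\end{pmatrix},\qquad \begin{pmatrix}c\\2\cdot\one-c\end{pmatrix}.
\]
It has order at least two, by symmetry. Measuring the nodes from the midpoint $1$, its two third-order conditions are
\[
2b^T(\one-c)^2=\int_0^2(u-1)^2\,du,\qquad -2b^TA(\one-c)=\int_0^2\!\!\int_0^v(u-1)\,du\,dv .
\]
We must therefore show that
\begin{equation}\label{eq:third}
b^T(\one-c)^2=\tfrac13,\qquad b^TA(\one-c)=\tfrac13 .
\end{equation}

Write $\langle q\rangle=\sum_kb_kq(x_k)$. By \eqref{eq:G}, $\langle DP\rangle=(P(x_0)-P(0))/x_0$. Put $S=\sin\vartheta$, $K=\cos\vartheta$ and $\kappa=1+K+\sqrt3S$. Since $0<\vartheta\le2\pi/9$, we have $S,K>0$ and $\kappa>1$. Formula \eqref{eq:D} gives
\[
Dx=1,\qquad Dx^2=\kappa x-S,\qquad Dx^3=(1+2K)\bigl((\kappa-1)x^2-Sx\bigr)+S^2 .
\]
From $\langle Dx^2\rangle=x_0$ and the identity $\kappa(\kappa-2K)=4S(x_0+S)$, we get
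\[
S\langle x\rangle=\frac{S(x_0+S)}\kappa=\frac{\kappa-2K}4 .
\]
From $\langle Dx^3\rangle=\frac34$ and $\frac34-S^2=\frac14(1+2K)(2K-1)$, we then get
\[
(\kappa-1)\langle x^2\rangle=\frac{2K-1}4+\frac{\kappa-2K}4=\frac{\kappa-1}4 .
\]
So $\langle x^2\rangle=\frac14=x_0^2/3$, which is the first condition in \eqref{eq:third}.

For the second, note that $x=DP$ with $P=(x^2+Sx)/\kappa$. By \eqref{eq:G},
\[
x_0^2\,b^TA(\one-c)=P(x_0)-\langle P\rangle=\frac1\kappa\Bigl(\frac34+\frac{\sqrt3}2S-\frac14-\frac{\kappa-2K}4\Bigr)=\frac14 .
\]
This proves \eqref{eq:third}. Finally, for odd $m\ge5$, one of $m$, $m+2$, $m+4$ equals $3r$ for an odd $r\ge3$.
\end{proof}

\subsection{A Stage Barrier}

For the schemes of Section \ref{sec:two}, each quotient $V_k/V_{k-1}$ with $k\le2s-1$ is one-dimensional. We show that at higher order this cannot happen five times in a row.

\begin{theorem}\label{thm:barrier}
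An explicit $s$-stage scheme of order at least three and antisymmetric order at least $m$ satisfies $s\ge(3m+1)/5$.
\end{theorem}

We first remove redundancy from the system $(A,C,\one,b)$ of such a scheme. Call a subspace invariant if both $A$ and $C$ preserve it. Restrict to the smallest invariant subspace containing $\one$, and then take the quotient by its largest invariant subspace contained in $\ker b^T$. This subquotient inherits a complete flag which $C$ preserves and $A$ strictly lowers. Since $C$ remains diagonalisable, it has an eigenbasis adapted to that flag. So we obtain a system $(A,C,e,b)$ of dimension at most $s$.

The reduction does not change the numbers $b^TWe$, where $W$ is a product of factors $A$ and $C$. The new double is a subquotient of the old one, so \eqref{eq:H} still holds. In addition, the reduced system has two properties.
\begin{enumerate}
\item[(R1)] The first entry of $e$ is non-zero. Indeed, $e$ lies in no proper invariant subspace.
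\item[(R2)] No non-zero invariant subspace is contained in $\ker b^T$.
\end{enumerate}

From now on we work with the double of the reduced system. For $0\le k\le m$, let $d_k=\dim V_k/V_{k-1}$, and let $\Pi_k$ be the set of pivots of non-zero vectors in $V_k$. Thus $|\Pi_k|=\dim V_k$. Let $\omega_k\in V_k$ have the largest pivot, and let $\xi_k$ be the diagonal entry of $X$ at that pivot. Put
\[
p_k=-2\sum_{i\in\Pi_k}X_{ii},\qquad L_k=z+p_kw,
\]
where $z$ and $w$ are indeterminates. We write $O_4$ for terms of total degree at least four in $(z,w)$.

\begin{lemma}\label{lem:pivot}
For $k\le m-1$, the pivot of $\omega_{k+1}$ exceeds that of $\omega_k$, so $d_{k+1}\ge1$. If $d_{k+1}=1$, then $\hat A\omega_k$ and $(X-\xi_k)\omega_k$ are multiples of $\omega_{k+1}$, and $p_{k+1}=p_k-2\xi_{k+1}$.
\end{lemma}

\begin{proof}
Suppose that $\omega_k=(v,v')$ is annihilated by both $\hat A$ and $X-\xi_k$. Then $Av=0$ and $Av'=(b^Tv)e$. The first entry of $Av'$ is zero, so (R1) gives $b^Tv=0$ and $Av'=0$. By \eqref{eq:H}, also $b^Tv'=0$. Each of $v$ and $v'$ thus spans an invariant subspace of $\ker b^T$, and (R2) gives $\omega_k=0$, a contradiction.

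So $V_{k+1}$ contains a vector whose pivot exceeds all those in $\Pi_k$. If $d_{k+1}=1$, then $\Pi_{k+1}$ has exactly one new element, and such a vector is unique up to a scalar.
\end{proof}

\begin{lemma}\label{lem:four}
Suppose that $2\le k\le m-1$ and $d_{k-2}=d_{k-1}=d_k=d_{k+1}=1$. Then $\xi_{k-1}=\xi_k=\pm\frac12$ and $p_{k-1}=0$.
\end{lemma}

\begin{proof}
\emph{Step 1: a determinant identity.} Put $T=z\hat A+wX$ and fix $j\in\{k-2,k-1,k\}$. By Lemma \ref{lem:pivot}, $T\omega_j=w\xi_j\omega_j+L\omega_{j+1}$ for some linear form $L$ in $(z,w)$. Let $\gamma(u)$ be the coefficient of $\omega_j$ in $u\in V_j$, modulo $V_{j-1}$. Then
\[
Tu=T_0u+L\gamma(u)\,\omega_{j+1}\qquad(u\in V_j),
\]
where $T_0$ maps $V_j$ to itself. The vector $\omega_{j+1}$ vanishes at every index up to $\max\Pi_j$. Hence $T_0$ is triangular in a basis of $V_j$ with distinct pivots, and its diagonal entries are $wX_{ii}$ for $i\in\Pi_j$.

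By Lemma \ref{lem:sigma}, $(-1)^{j+1}\sigma\omega_{j+1}=\omega_{j+1}+v$ for some $v\in V_j$, and $\gamma\sigma=(-1)^j\gamma$. The same lemma gives $-\sigma T\sigma=T-z\hat e\beta$ on $V_j$. Substituting the decomposition of $T$ into this identity yields
\[
-\sigma T_0\sigma=T_0-z\,\hat e\beta-L\,v\gamma .
\]
Therefore $\det(I+T_0)=\det(I-T_0+z\,\hat e\beta+L\,v\gamma)$. Dividing by $\det(I-T_0)$ and writing $J=(I-T_0)^{-1}$, we obtain
\begin{equation}\label{eq:det}
\prod_{i\in\Pi_j}\frac{1+wX_{ii}}{1-wX_{ii}}
=\det\begin{pmatrix}1+z\,\beta J\hat e&z\,\beta Jv\\ L\,\gamma J\hat e&1+L\,\gamma Jv\end{pmatrix}.
\end{equation}
The terms of degree one give $-p_jw=z+\gamma(v)L$. So the coefficient of $z$ in $L$ is non-zero, and we may rescale $\omega_{j+1}$ to make it equal to $1$. Then $\gamma(v)=-1$ and $L=L_j$. Doing this for $j=k-2,k-1,k$ in turn, we have
\begin{equation}\label{eq:chain}
T\omega_j=w\xi_j\omega_j+L_j\omega_{j+1},\qquad j=k-2,k-1,k .
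\end{equation}

\emph{Step 2: the order conditions.} Now take $j=k$, so that $L=L_k$, and put $F=1+L\,\gamma Jv$. For $i\le2$ we have $T_0^i\hat e=T^i\hat e\in V_i$. Since $k\ge2$, the product of the off-diagonal entries in \eqref{eq:det} is $O_4$. By the conditions for order three, the upper left entry is
\[
1+z\sum_{i=0}^2b^T\bigl(zA+w(C-\tfrac12I)\bigr)^ie+O_4=1+z+\frac{z^2}2+\frac{z^3}6+\frac{zw^2}{12}+O_4 .
\]
Its logarithm is $z+zw^2/12+O_4$. Taking logarithms in \eqref{eq:det} gives, for some constant $a$,
\begin{equation}\label{eq:logF}
\log F=-L-\tfrac1{12}Lw^2+aw^3+O_4 .
\end{equation}

\emph{Step 3: a direct computation of $F$.} Write $\xi=\xi_k$, $\xi'=\xi_{k-1}$, and
\[
v\equiv-\omega_k+v_2\,\omega_{k-1}+v_3\,\omega_{k-2}\pmod{V_{k-3}} .
\]
The part of $v$ in $V_{k-3}$ contributes only $O_4$ to $F$. By \eqref{eq:chain},
\[
F=1-\frac{L}{1-w\xi}+\frac{v_2\,L\,L_{k-1}}{(1-w\xi)(1-w\xi')}+v_3\,L\,L_{k-1}L_{k-2}+O_4 .
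\]
At $w=0$, equation \eqref{eq:logF} reads $F=e^{-z}+O_4$. Hence $v_2=\frac12$ and $v_3=-\frac16$. By Lemma \ref{lem:pivot}, $L_{k-1}=L+2w\xi$ and $L_{k-2}=L+2w(\xi+\xi')$. Expanding,
\[
F=1-L+\frac{L^2}2-\frac{L^3}6+\frac{\xi'-\xi}6\,L^2w+\frac{\xi\xi'-2\xi^2}3\,Lw^2+O_4 ,
\]
and so
\[
\log F=-L+\frac{\xi'-\xi}6\,L^2w+\frac{\xi\xi'-2\xi^2}3\,Lw^2+O_4 .
\]
The forms $L$ and $w$ are independent. Comparison with \eqref{eq:logF} therefore gives $\xi'=\xi$ and $\xi^2=\frac14$.

Finally, \eqref{eq:chain} now gives $(X-\xi_k)\omega_{k-1}=p_{k-1}\omega_k$. Since $X$ is diagonal, the left-hand side vanishes at the pivot of $\omega_k$. Hence $p_{k-1}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:barrier}]
Suppose that $d_{k-3}=\dots=d_{k+1}=1$ for some $3\le k\le m-1$. Applying Lemma \ref{lem:four} at $k$ and at $k-1$ gives $p_{k-1}=p_{k-2}=0$ and $\xi_{k-1}=\pm\frac12$. This contradicts $p_{k-1}=p_{k-2}-2\xi_{k-1}$.

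So the numbers $d_0,\dots,d_m$ are all at least $1$, and among any five consecutive ones some number is at least $2$. Therefore
\[
2s\ge\dim V_m\ge m+1+\Bigl\lfloor\frac{m+1}5\Bigr\rfloor\ge\frac{6m+2}5 .\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:concl}

At order two, each additional stage buys exactly two orders of antisymmetric accuracy, and all the schemes that achieve this are now known in closed form. At any higher order this rate is impossible.

The exact cost at higher orders remains open. For order four, our results give
\[
\frac35\le\liminf_{m\to\infty}\frac{\smin(4,m)}m\le\limsup_{m\to\infty}\frac{\smin(4,m)}m\le1 .
\]
We expect the upper value to be correct, but have not proved it. Theorem \ref{thm:four} is not optimal for small $m$: our barrier and the scheme of \cite{McL} give $6\le\smin(4,9)\le7$. For even $n\ge6$, we have not improved the upper bound $nm/2$, and it would be interesting to know whether the cost per order must grow with $n$. We have also not tested the new schemes numerically, and the best choice of $\alpha$ for practical use remains to be studied.

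\end{document}
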